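\documentclass[onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}{Example}
\newenvironment{dfn}{\par\textit{Definition: }}{\par}
\newenvironment{rem}{\par\textit{Remark: }}{\par}

\DeclareMathOperator{\rank}{rank}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\rr}{\mathrm{rr}}
\newcommand{\rf}{\mathrm{rf}}
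\newcommand{\fr}{\mathrm{fr}}
\newcommand{\ff}{\mathrm{ff}}

\begin{document}

\title{Dimension-Free Capacity Bounds for\\ Multiplicative Finite-Field Matrix Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the matrix channel $\bY=\bG\bX$ over $\FF_q$ when the $m\times n$ transfer matrix $\bG$ is uniform given its rank. It is known that the capacity is the value of a convex program with $n+1$ variables, one for each input rank, and that a single rank loses at most $\log_q(\min\{n,m\}+1)$. We remove the dimensions from both statements. A single rank always loses less than $\log_q\sum_{k\in\ZZ}q^{-k(k+1)}$, which is below $1.35$ bits, and this constant is the best possible for every $q$. To come within $q^{-M}$ of capacity, $2\sqrt M+O(\log^2M)$ ranks always suffice, and $2\sqrt M-O(1)$ are sometimes necessary. An explicit list of $O(\sqrt M)$ ranks attains the same accuracy, so the size of the convex program depends on the accuracy alone. The results hold for all field sizes, matrix dimensions and rank distributions. The one-rank bound extends to networks that randomize only at the transmitter. It does not extend to arbitrary transfer matrices, for which the worst-case loss is shown to be $(1-o(1))\log_q n$.
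\end{abstract}

\begin{IEEEkeywords}
Channel capacity, constant-rank input, multiplicative matrix channel, noncoherent network coding, subspace coding.
\end{IEEEkeywords}

\section{Introduction}

In noncoherent network coding, the sink receives unknown linear combinations of the packets sent by the source. Koetter and Kschischang~\cite{KK} proposed to encode information in the subspace spanned by the packets, and most codes built on this idea use subspaces of one fixed dimension. It is therefore natural to ask how much rate this restriction costs, and how many dimensions are needed to recover the loss.

We consider these questions for the \emph{multiplicative finite-field matrix channel} (\emph{MMC})\footnote{Boldface letters denote random objects.}
\begin{equation}\label{eq:law}
  \bY=\bG\bX,
\end{equation}
in which the input $\bX\in\FF_q^{n\times\ell}$ is independent of the transfer matrix $\bG\in\FF_q^{m\times n}$. Silva {\it et al.}~\cite{SKK} treated a uniform invertible $\bG$, and Jafari {\it et al.}~\cite{JMFD} a uniform $\bG$. N\'obrega, Silva and Uch\^oa-Filho~\cite{NSU} unified the two by letting $\bG$ be \emph{uniform given rank} (\emph{u.g.r.}) with an arbitrary rank distribution. Assuming $\max\{n,m\}\le\ell$, they reduced the computation of the capacity $C$ to a convex program in $n+1$ variables~\cite[Theorem~4]{NSU}. They also found the capacity $C_u$ of rank-$u$ inputs in closed form, and proved~\cite[Theorem~5]{NSU} that
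\begin{equation}\label{eq:old}
  \max_u C_u\le C\le\max_u C_u+\log_q(\min\{n,m\}+1).
\end{equation}

Both the number of variables and the gap in~\eqref{eq:old} grow with the matrices. In this paper we show that neither has to. We replace the gap by a constant that is optimal for each $q$. We then determine, up to a lower-order term, the worst-case number of ranks needed to come within $\epsilon$ of capacity: it is $2\sqrt{\log_q(1/\epsilon)}$. No relation among $n$, $m$ and $\ell$ is assumed. Finally, we ask whether the u.g.r.\ hypothesis can be dropped from the one-rank bound. It can be weakened to invariance on the transmitter side, but without any hypothesis the logarithmic gap is correct to first order.

The main tool is a coupling of all input ranks, obtained by revealing the columns of $\bG$ one at a time. We prove that $C_u$ is concave in $u$, with curvature at least twice the probability that the next column raises the rank. Thus, whenever a change of input rank is visible to the receiver, it carries a quadratic cost.

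The closest related work is that of Yang {\it et al.}~\cite{YHMYY,YHMY}, who allow an arbitrary distribution of $\bG$. They bound the loss of constant-dimension subspace coding by a logarithmic term as in~\eqref{eq:old}, and they show that one dimension is optimal for subspace coding when every rank of $\bG$ has positive probability and $\ell$ is large enough. Our starting point, Lemma~\ref{lem:decomp}, is taken from~\cite{NSU,YHMYY}. For uniform $\bG$ and large $q$, the optimal rank distribution is described in~\cite{JMFD}, where weights proportional to $q^{u(\ell-u)}$ already appear. Blackburn and Claridge~\cite{BC19,BC25} carry the reduction to ranks, and the comparison with a single rank, over to channels with additive errors. The support size of nearly optimal inputs has been studied for the amplitude-constrained Gaussian channel by Barletta and Dytso~\cite{BD}. We know of no earlier dimension-free bound covering all rank distributions.

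Section~\ref{sec:background} fixes notation, and Section~\ref{sec:model} describes the channel. Section~\ref{sec:example} works out the example that supplies our lower bounds. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} lists what remains open.

\section{Notation and Background}\label{sec:background}

Logarithms and information measures are to the base $q$, unless we write $\ln$ or $\log_2$. We write $1[A]$ for the indicator of an event $A$, $E[\mathbf{x};A]$ for $E[\mathbf{x}\,1[A]]$, and $x^+$ for $\max\{x,0\}$.

Let $\calT_r(\FF_q^{m\times n})$ be the set of $m\times n$ matrices of rank $r$, and let ${n\brack r}_q$ be the number of $r$-dimensional subspaces of $\FF_q^n$. We use the standard facts (see~\cite[Section~II]{NSU} and~\cite[Lemma~4]{KK})
\begin{equation}\label{eq:count}
  |\calT_r(\FF_q^{m\times n})|={n\brack r}_q\prod_{i=0}^{r-1}(q^m-q^i),
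  \qquad
  q^{r(n-r)}\le{n\brack r}_q\le\gamma_q\,q^{r(n-r)},
\end{equation}
where $\gamma_q=\prod_{i\ge1}(1-q^{-i})^{-1}<4$.

If $\bk$ takes finitely many values in a countable set $K$, and $c:K\to\mathbb{R}$, then nonnegativity of divergence gives
\begin{equation}\label{eq:gibbs}
  H(\bk)-E[c(\bk)]\le\log\sum_{k\in K}q^{-c(k)}.
\end{equation}
The inequality is strict if $K$ is infinite.

\section{Channel Model}\label{sec:model}

We regard~\eqref{eq:law} as a discrete memoryless channel, with $n,m,\ell\ge1$ arbitrary. The input rank $\bu=\rank\bX$ ranges over $\{0,\dots,N\}$, where $N=\min\{n,\ell\}$. Put $\br=\rank\bG$. We exclude the trivial case $\Pr[\br=0]=1$.

\medskip
\begin{dfn}
A random matrix is \emph{u.g.r.} if matrices of equal rank are equally likely. It is \emph{right-invariant} if multiplying it on the right by a fixed invertible matrix does not change its distribution.
\end{dfn}
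\medskip

A matrix is u.g.r.\ exactly when it is invariant on both sides. Any $\bG$ becomes right-invariant if the source premultiplies its packets by a uniform invertible matrix. Unless stated otherwise, $\bG$ is u.g.r.

Let $\bv_j$ be the rank of the first $j$ columns of $\bG$, so that $\bv_0=0$ and $\bv_n=\br$. Call step $j$ a \emph{rise} if $\bv_j=\bv_{j-1}+1$, and \emph{flat} otherwise. Let $W_j$ be the distribution of $\bv_j$, and define
\[
  s_j=\Pr[\text{step $j$ is a rise}],\qquad g(j)=E[\bv_j]=s_1+\dots+s_j,
\]
\begin{equation}\label{eq:Cu}
  C_u=E\left[\log\frac{{\ell\brack\bv_u}_q}{{u\brack\bv_u}_q}\right].
\end{equation}
These quantities depend on $\bG$ only through its rank distribution. The next lemma is due to~\cite{NSU}. We include the argument because we do not assume $\max\{n,m\}\le\ell$.

\medskip
\begin{lem}\label{lem:decomp}
Every input with rank distribution $p$ satisfies
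\[
  I(\bX;\bY)\le I(p)\triangleq\sum_u p(u)C_u+I(\bu;\bv_\bu),
\]
with equality if $\bX$ is u.g.r.
\end{lem}
\begin{IEEEproof}
A matrix $X$ of rank $u$ is an invertible matrix times $\left[\begin{smallmatrix}B\\0\end{smallmatrix}\right]$, where $B$ is $u\times\ell$ of rank $u$. Hence $\bG X$ is distributed as $\bG_uB$, where $\bG_u$ consists of the first $u$ columns of $\bG$. Since $\bG_u$ is u.g.r.,
\[
  H(\bY|\bX)=H(\bv_\bu|\bu)+E\bigl[\log|\calT_{\bv_\bu}(\FF_q^{m\times\bu})|\bigr].
\]
Also $H(\bY)\le H(\bv_\bu)+E[\log|\calT_{\bv_\bu}(\FF_q^{m\times\ell})|]$. Equality holds if $\bX$ is u.g.r., because $\bY$ is then invariant on both sides. Now subtract and use~\eqref{eq:count}.
\end{IEEEproof}
\medskip

For a set $\calJ$ of ranks, let $C(\calJ)$ be the maximum of $I(p)$ over all $p$ supported on $\calJ$. Thus $C=C(\{0,\dots,N\})$ and $C_u=C(\{u\})$. We let $u^*$ denote a rank that maximizes $C_u$. If $p$ attains $C(\calJ)$ and $Q=\sum_up(u)W_u$, then the Kuhn--Tucker conditions~\cite[Theorem~4.5.1]{Gallager} read
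\begin{equation}\label{eq:kkt}
  C_u+D(W_u\|Q)\le C(\calJ)\quad\text{for all }u\in\calJ,\quad\text{with equality if }p(u)>0.
\end{equation}

\section{Motivating Example}\label{sec:example}

Let $n=m=\ell$, and let $\bG$ be uniform over the invertible matrices, as in~\cite{SKK}. Then $\bv_u=u$, and
\[
  C(\calJ)=\log\sum_{u\in\calJ}{\ell\brack u}_q .
\]
The terms of this sum are close to a discrete Gaussian. The resulting theta-function asymptotics for the number of subspaces are well known; see~\cite{Kousidis}. Define
\[
  \Theta_q\triangleq\sum_{k\in\ZZ}q^{-k(k+1)}=2(1+q^{-2}+q^{-6}+\cdots).
\]

\begin{exa}\label{exa:one}
Take $\ell=2j+1$, so that we may choose $u^*=j$. We have $q^{-u(\ell-u)}{\ell\brack u}_q\to\gamma_q$ as $u$ and $\ell-u$ tend to infinity. Hence ${\ell\brack j-k}_q/{\ell\brack j}_q\to q^{-k(k+1)}$ for each fixed $k$. By~\eqref{eq:count} and dominated convergence, $C-C_{u^*}\to\log\Theta_q$ as $j\to\infty$.
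\end{exa}

\medskip
\begin{exa}\label{exa:many}
Let $|\calJ|\le k$, put $j=\lceil k/2\rceil$, and take $\ell\ge2j$ even. Then $\calJ$ misses some $u$ with $|u-\ell/2|\le j$. By~\eqref{eq:count}, this rank accounts for a fraction at least $q^{-j^2}/9$ of all subspaces, since $4\sum_{i\in\ZZ}q^{-i^2}<9$. Therefore
\[
  C-C(\calJ)\ge\frac{q^{-j^2}}{9\ln q}\ge q^{-j^2-3}.
\]
So a loss of at most $q^{-M}$, with $M\ge3$, requires $k\ge2\sqrt{M-3}-1$.
\end{exa}
\medskip

We will see that no u.g.r.\ channel is worse than Example~\ref{exa:one}, and that none is worse than Example~\ref{exa:many} beyond a lower-order term.

\section{Main Results}\label{sec:results}

We begin with the shape of the sequence $C_u$. Let
\[
  L=\ell-\frac1{\ln q},\qquad \delta_u=C_u-C_{u-1},\qquad \kappa_u=\delta_u-\delta_{u+1}.
\]

\begin{thm}\label{thm:concave}
The function $u\mapsto C_u-(L-u)g(u)$ is concave on $\{0,\dots,N\}$. Moreover, for $0<u<N$,
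\begin{equation}\label{eq:curv}
  \kappa_u\ge2s_{u+1}+(L-u+1)(s_u-s_{u+1})\ge2s_{u+1}.
\end{equation}
\end{thm}
\medskip

In particular, $C_u$ is concave, and $u^*$ can be found by bisection. The next theorem is the sharp form of~\eqref{eq:old}.

\medskip
\begin{thm}\label{thm:gap}
Let $\bG$ be u.g.r., or more generally right-invariant. Then the capacity of rank-$u$ inputs is $C_u$, and
\[
  C_{u^*}\le C<C_{u^*}+\log_q\Theta_q .
\]
For every $q$, the constant $\Theta_q$ cannot be replaced by a smaller one, even for u.g.r.\ transfer matrices.
\end{thm}
\medskip

\begin{rem}
The gap is $\log_2\Theta_q$ bits. It equals $1.340\ldots$ for $q=2$ and decreases to one bit as $q\to\infty$. Since $\Theta_q<3$, it improves on~\eqref{eq:old} whenever $\min\{n,m\}\ge2$.
\end{rem}
\medskip

We now turn to higher accuracy. For $M>0$, say that rank $c$ \emph{dominates} rank $u$ if
\begin{equation}\label{eq:dom}
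  C_c-C_u>M\Pr[\bv_u\ne\bv_c]+E|\bv_u-\bv_c|.
\end{equation}
Let $\calJ_M$ be the set of ranks that are not dominated. It is obtained from the rank distribution by direct comparisons, without solving an optimization problem.

\medskip
\begin{thm}\label{thm:few}
For all sufficiently large $M$, the following holds for every MMC with u.g.r.\ transfer matrix:
\begin{enumerate}
\item $C-C(\calJ_M)\le3q^{-M}$ and $|\calJ_M|\le3\sqrt M+O(\log_2^2M)$.
\item There is a set $\calJ$ of ranks with
\[
  C-C(\calJ)\le q^{-M}\qquad\text{and}\qquad|\calJ|\le2\sqrt M+O(\log_2^2M).
\]
\end{enumerate}
The threshold on $M$ and the implied constants are absolute. For every $q$, there are channels on which any set $\calJ$ with $C-C(\calJ)\le q^{-M}$ has at least $2\sqrt{M-3}-1$ elements.
\end{thm}
\medskip

Thus the convex program of~\cite{NSU} can be solved to accuracy $\epsilon$ with $O(\sqrt{\log_q(1/\epsilon)})$ variables chosen in advance. Equivalently, the worst-case loss of the best $k$ ranks is $q^{-(1/4+o(1))k^2}$.

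Our last result shows that some invariance is necessary. For an arbitrary $\bG$, let $C_{\rm cr}$ be the maximum of $I(\bX;\bY)$ over all inputs of constant rank.

\medskip
\begin{thm}\label{thm:general}
Every MMC satisfies $C-C_{\rm cr}\le\log_q(N+1)$. Conversely, fix $q$. For every sufficiently large $n$, there is an MMC with $n=m=\ell$ such that
\[
  C-C_{\rm cr}\ge\log_qn-2\log_q\log_2n-O(1).
\]
\end{thm}

\section{Proofs}\label{sec:proofs}

We first collect some properties of the process $\bv_j$. Put
\[
  \bz_j=\br-\bv_j,\qquad\sigma_j=\Pr[\bz_j\ge1].
\]

\begin{lem}\label{lem:process}
The following holds.
\begin{enumerate}
\item Given $\br,\bv_0,\dots,\bv_j$, step $j+1$ is a rise with probability $(1-q^{-\bz_j})/(1-q^{-(n-j)})$. Hence $s_{j+1}\le\sigma_j\le2s_{j+1}$.
\item For $h\ge1$ and $j+h\le n$,
\[
  E[\bz_{j+h}\,|\,\bz_j]\le q^{-h}(q^{\bz_j}-1),\qquad\sigma_{j+h}\le\frac{s_{j+1}}{1-q^{-h}}.
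\]
\item Let $0<u<n$ and $Z=(q^{u+1}-1)(q^u-1)$. Given $\bv_{u+1}=w$, the four rise/flat patterns of steps $u$ and $u+1$ have probabilities
\[
  P_\rr=\frac{(q^w-1)(q^{w-1}-1)}Z,\quad
  P_\fr=\frac{(q^w-1)(q^u-q^{w-1})}Z,\quad
  P_\rf=qP_\fr,\quad
  P_\ff=\frac{(q^{u+1}-q^w)(q^u-q^w)}Z.
\]
Averaging over $w$ gives $s_{u+1}=E[P_\rr+P_\fr]$ and $s_u-s_{u+1}=(q-1)E[P_\fr]\ge0$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
1) Replace $\bG$ by $\bG\bT$, with $\bT$ uniform invertible and independent of $\bG$. Condition on $\bG$ and on the first $j$ columns of $\bT$, and let $S$ be their span. The next column of $\bT$ is uniform outside $S$. The step is flat exactly when this column lies in $S+\ker\bG$, which has dimension $n-\bz_j$. The formula follows. The rise probability is $0$ if $\bz_j=0$, and at least $1/2$ otherwise.

2) Given $\bz_j=z$, a rise has probability at least $1-q^{-z}$. Hence
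\[
  E[q^{\bz_{j+1}}-1\,|\,\bz_j=z]\le q^z-1-(1-q^{-z})(q^z-q^{z-1})=(q^z-1)/q .
\]
Iterating and using $z\le q^z-1$ gives the first claim. It follows that
\[
  \Pr[\bz_{j+h}\ge1\,|\,\bz_j=z]\le\min\{1,q^{-h}(q^z-1)\}\le\frac{1-q^{-z}}{1-q^{-h}},
\]
where the last step is checked separately for $z\ge h$ and $z<h$. Averaging gives the second claim.

3) The ranks $\bv_j,\dots,\bv_n$ are unchanged by invertible operations on the first $j$ columns. Given these ranks, the kernel of the first $j$ columns is therefore a uniform subspace of $\FF_q^j$ of dimension $j-\bv_j$. Step $j$ is a rise exactly when this kernel lies in the hyperplane $x_j=0$, which has probability $(q^{\bv_j}-1)/(q^j-1)$. Apply this with $j=u+1$ and then with $j=u$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:concave}]
Put $\chi_j=\log(q^j-1)$ and $\lambda_j=\chi_{j+1}-\chi_j\ge1$. Let $\bc_u$ be the random variable averaged in~\eqref{eq:Cu}. If $\bv_{u-1}=v$, the product formula for Gaussian coefficients gives
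\begin{equation}\label{eq:incr}
  \bc_u-\bc_{u-1}=
  \begin{cases}
    \chi_{\ell-v}-\chi_u,&\text{if step $u$ is a rise},\\
    \chi_{u-v}-\chi_u,&\text{if step $u$ is flat}.
  \end{cases}
\end{equation}
Fix $0<u<N$ and condition on $\bv_{u+1}=w$. By~\eqref{eq:incr},
\[
  2\bc_u-\bc_{u-1}-\bc_{u+1}=
  \begin{cases}
    \lambda_u+\lambda_{\ell-w+1},&\text{for the pattern rr},\\
    \lambda_u+\xi,&\text{for rf},\\
    \lambda_u-\xi,&\text{for fr},\\
    \lambda_u-\lambda_{u-w},&\text{for ff},
  \end{cases}
\]
where $\xi=\chi_{\ell-w+1}-\chi_{u-w+1}\ge\ell-u$.

The pattern ff contributes zero unless $1\le w<u$. In that range, put $j=u-w$. Then
\[
  (\lambda_j-\lambda_u)\ln q=\ln\frac{(q^{j+1}-1)(q^u-1)}{(q^j-1)(q^{u+1}-1)}
  \le\frac{(q-1)q^j(q^w-1)}{(q^j-1)(q^{u+1}-1)},
  \qquad
  \frac{P_\ff}{P_\fr}=\frac{q^{w+1}(q^j-1)}{q^w-1}.
\]
The product of the two right-hand sides is $q-1+(q-1)/(q^{u+1}-1)$. Also
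\[
  (\lambda_u-1)\ln q=\ln\frac{q^{u+1}-1}{q^{u+1}-q}\ge\frac{q-1}{q^{u+1}-1}.
\]
So, for every $w$, the pattern ff contributes at least $-P_\fr[(q-1)/\ln q+\lambda_u-1]$.

The patterns rf and fr together contribute $P_\fr[(q+1)\lambda_u+(q-1)\xi]$, and rr contributes at least $2P_\rr$. Adding up and using $\lambda_u\ge1$,
\[
  E[2\bc_u-\bc_{u-1}-\bc_{u+1}\,|\,\bv_{u+1}=w]\ge2(P_\rr+P_\fr)+(L-u+1)(q-1)P_\fr .
\]
Averaging over $w$ gives the first inequality of~\eqref{eq:curv}. The second holds because $L-u+1\ge2-1/\ln2>0$. Finally, for $f(u)=(L-u)g(u)$, the middle expression in~\eqref{eq:curv} equals $2f(u)-f(u-1)-f(u+1)$. Hence $C_u-f(u)$ is concave.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:gap}]
Let $\bG$ be right-invariant. Multiplying $\bY$ on the left by an independent uniform invertible matrix produces a u.g.r.\ channel with the same process $\bv_j$. So rank-$u$ inputs can achieve $C_u$.

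For the converse, reveal the column space of $\bG$ to the receiver. Given that space, $\bG$ is a fixed basis matrix times a uniform $\br\times n$ matrix of rank $\br$. Applying Lemma~\ref{lem:decomp} to the latter and averaging gives
\begin{equation}\label{eq:side}
  I(\bX;\bY)\le\sum_up(u)C_u+I(\bu;\bv_\bu|\br).
\end{equation}
In particular, the capacity of rank-$u$ inputs is $C_u$.

Choose $c\in\{1,\dots,N\}$ with $c-1\le E[\bu]\le c$, and let
\[
  \varphi(u)=C_c+(u-c)\delta_c-C_u .
\]
This is the height above $C_u$ of the line through $(c-1,C_{c-1})$ and $(c,C_c)$. By the choice of $c$,
\begin{equation}\label{eq:line}
  \sum_up(u)\,[C_u+\varphi(u)]\le\max\{C_{c-1},C_c\}\le C_{u^*}.
\end{equation}

We claim that $\varphi(u)\ge E[(\bv_u-\bv_c)(\bv_u-\bv_c+1)]$ for every $u$. For $u\ge c$, \eqref{eq:curv} gives
\[
  \varphi(u)=\sum_{j=c}^{u-1}(u-j)\kappa_j\ge2\sum_{i=c+1}^u(u-i+1)s_i .
\]
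If exactly $k$ of the steps $c+1,\dots,u$ are rises, their weights $u-i+1$ add up to at least $1+\dots+k$. This proves the claim in this case. For $u<c$,
\[
  \varphi(u)=\sum_{j=u+1}^{c-1}(j-u)\kappa_j\ge2\sum_{i=u+1}^c(i-u-1)s_i .
\]
Here $k$ rises have total weight at least $0+\dots+(k-1)$, and $\bv_u-\bv_c=-k$. The claim follows again.

Let $\bk=\bv_\bu-\bv_c$. Since $\bu$ is independent of $(\br,\bv_c)$, the claim and~\eqref{eq:gibbs} yield
\[
  I(\bu;\bv_\bu|\br)\le I(\bu;\bv_\bu|\br,\bv_c)\le H(\bk)
  <E[\bk(\bk+1)]+\log\Theta_q\le E[\varphi(\bu)]+\log\Theta_q .
\]
Combine this with~\eqref{eq:side} and~\eqref{eq:line} for a capacity-achieving input. Sharpness is Example~\ref{exa:one}.
\end{IEEEproof}

\medskip

The proof of Theorem~\ref{thm:few} needs three more lemmas. Throughout, $M$ is large and $h=\lceil4\log_2M\rceil$, so that $q^h\ge M^4$. Write $a=u^*$, $s=s_a$ and $s'=s_{a+1}$. Note that $a\in\calJ_M$. For a rank $u$, put
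\[
  d=|u-a|,\qquad\Delta_u=C_a-C_u,\qquad\mu_u=E|\bv_u-\bv_a|,\qquad\tau_u=\Pr[\bv_u\ne\bv_a].
\]
Lemma~\ref{lem:process} gives
\begin{align}
  &s\le s_{u+1}\le\tau_u\le\sigma_u\le2s_{u+1},\qquad\mu_u\ge\max\{\tau_u,ds\},&&\text{for }u<a,\label{eq:elemL}\\
  &s'\le\tau_u\le2s',\qquad\tau_u\le\mu_u\le ds',&&\text{for }u>a.\label{eq:elemR}
\end{align}
In~\eqref{eq:incr}, a rise contributes at most $\ell-v-u+1$ and a flat step at most $-v$. Therefore
\begin{equation}\label{eq:slope}
  \delta_u\le(\ell-u+1)s_u-g(u-1)=(\ell-u+2)s_u-g(u).
\end{equation}
Since $\bG$ is not always zero, $g(u)>0$ for $u\ge1$.

\medskip
\begin{lem}\label{lem:cost}
If $u<a$, then $s>0$ and $\Delta_u\ge\mu_u(\mu_u/s-4)$. If $u>a$, then $\Delta_u\ge d(d-3)s'$.
\end{lem}
\begin{IEEEproof}
Let $u<a$. Compare the concave function $C_u-(L-u)g(u)$ with its chord through $a-1$ and $a$. This gives
\[
  \Delta_u\ge d\,\delta_a+(L-a)(\mu_u-ds)+d(\mu_u-s).
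\]
As $\delta_a\ge0$, \eqref{eq:slope} gives $(\ell-a+2)s\ge g(a)>0$. Hence $s>0$ and $L-a\ge\mu_u/s-4$. Since $\mu_u-ds\ge0$, we get $\Delta_u\ge\mu_u^2/s-4\mu_u+3ds$.

For $u>a$, the chord through $a$ and $a+1$ gives
\[
  \Delta_u\ge-d\,\delta_{a+1}+(L-u)(ds'-\mu_u)+d(d-1)s'.
\]
Now use $\delta_{a+1}\le0$, $L-u\ge-2$ and $0\le ds'-\mu_u\le ds'$.
\end{IEEEproof}

\medskip
\begin{lem}\label{lem:survive}
Let $u\in\calJ_M$.
\begin{enumerate}
\item If $u>a$, then $s'>0$ and $d\le\sqrt{M+1}+h$.
\item If $u<a$, then $\mu_u\le(M+5)s$ and $\mu_u^2\le(\sqrt M+5)^2s\,\sigma_u$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
1) If $s'=0$, then $\bv_u=\bv_a$ almost surely, while $\Delta_u\ge-\delta_{a+1}>0$ by~\eqref{eq:slope}. Then $a$ would dominate $u$, so $s'>0$. Suppose $d>h$, and let $c=a+h$. By concavity and Lemma~\ref{lem:cost},
\[
  C_c-C_u\ge(1-h/d)\Delta_u\ge(d-h)(d-3)s'.
\]
By Lemma~\ref{lem:process}, the right-hand side of~\eqref{eq:dom} is at most $M\sigma_c+(d-h)s'\le(M+1+d-h)s'$. Since $c$ does not dominate $u$, we have $(d-h)^2\le(d-h)(d-4)\le M+1$.

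2) Since $a$ does not dominate $u$, Lemma~\ref{lem:cost} gives $\mu_u(\mu_u/s-5)\le M\tau_u$. The first bound follows from $\tau_u\le\mu_u$. From $\tau_u\le\sigma_u$ we get $\mu_u/s\le5+\sqrt{M\sigma_u/s}$, and the second bound follows because $\sigma_u\ge s$.
\end{IEEEproof}

\medskip
\begin{lem}\label{lem:telescope}
Suppose that $u_0=\min\calJ_M<a$, and let $1\le y\le M$. At most $2y+O(h^2)$ integers $w$ with $u_0+2h\le w<a$ satisfy
\[
  \mu_w^2\le y^2s\,\sigma_{w-h}.
\]
\end{lem}
\begin{IEEEproof}
Put $\bar y=y+1$. By Lemma~\ref{lem:process}, such a $w$ satisfies $\mu_w^2\le\bar y^2s\,s_{w-2h+1}$. At most $\bar y+1$ values of $w$ have $a-w\le\bar y+1$. For the others, $\mu_{w+1}\ge\bar ys$. Apply $1\le x+\ln(1/x)$ to $x=s_{w+1}/s_{w-2h+1}$, and use $\mu_w-\mu_{w+1}=s_{w+1}$:
\[
  1\le\frac{\bar y^2s\,s_{w+1}}{\mu_w^2}+\ln\frac{s_{w-2h+1}}{s_{w+1}}
  \le\bar y^2s\left(\frac1{\mu_{w+1}}-\frac1{\mu_w}\right)+\ln\frac{s_{w-2h+1}}{s_{w+1}}.
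\]
The last two terms are nonnegative for every $w$ with $u_0+2h\le w<a-\bar y-1$. Their sum over this range telescopes to at most $\bar y+2h\ln(s_{u_0+1}/s)$. Finally, $s_{u_0+1}\le\mu_{u_0}\le(M+5)s$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:few}, part 1]
The right-hand side of~\eqref{eq:dom} is nonnegative and obeys the triangle inequality. Domination is therefore a strict partial order, and each rank outside $\calJ_M$ is dominated by a rank in $\calJ_M$.

Given $\bu$ with distribution $p$, let $\bu'=\bu$ if $\bu\in\calJ_M$, and otherwise let $\bu'$ be a fixed rank in $\calJ_M$ that dominates $\bu$. Put $\bk=\bv_\bu-\bv_{\bu'}$. Then
\[
  I(\bu;\bv_\bu)\le I(\bu;\bv_{\bu'},\bk)\le I(\bu';\bv_{\bu'})+H(\bk),
  \qquad
  E[C_\bu]\le E[C_{\bu'}]-M\Pr[\bk\ne0]-E|\bk|.
\]
Adding these and applying~\eqref{eq:gibbs},
\[
  I(p)\le C(\calJ_M)+\log\left(1+\frac{2q^{-M}}{q-1}\right)\le C(\calJ_M)+3q^{-M}.
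\]
By Lemma~\ref{lem:survive}, $\calJ_M$ has at most $\sqrt M+O(h)$ elements above $a$. By Lemmas~\ref{lem:survive} and~\ref{lem:telescope}, and since $\sigma_u\le\sigma_{u-h}$, it has at most $2\sqrt M+O(h^2)$ elements below $a$.
\end{IEEEproof}

\medskip

To pass from $3\sqrt M$ to $2\sqrt M$, we show that the two sides of $a$ cannot both be fully used. If $t$ ranks are available above $a$, then inputs near $a$ lose up to $t$ further dimensions by chance. They already produce some of the outputs that lower ranks could offer, and this removes about $t$ ranks from the lower side.

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:few}, part 2]
The lower bound is Example~\ref{exa:many}. For the upper bound, we may assume that $u_0=\min\calJ_M<a$, since otherwise $|\calJ_M|\le\sqrt M+O(h)$ and the pruning below already suffices.

\emph{Step 1: Pruning.} Let $p$ attain $C(\calJ_M)$, put $Q=\sum_up(u)W_u$, and define
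\[
  \calJ=\{u:p(u)\ge q^{-M}\}.
\]
As $|\calJ_M|\le M$, we have $p(\calJ)\ge1-Mq^{-M}$. Let $p'$ be $p$ conditioned on $\calJ$, and put $Q'=\sum_up'(u)W_u$. Then $Q'\le Q/p(\calJ)$, so~\eqref{eq:kkt} gives
\[
  I(p')=C(\calJ_M)-D(Q'\|Q)\ge C(\calJ_M)+\log p(\calJ).
\]
Thus $C-C(\calJ)\le3(M+1)q^{-M}$. It suffices to prove that $|\calJ|\le2\sqrt M+O(h^2)$, because we can then replace $M$ by $M+h$.

\emph{Step 2: A necessary condition for $u\in\calJ$.} Let $u\in\calJ\setminus\{a\}$, and put
\[
  \Lambda_u(v)=\left(\log\frac{W_u(v)}{Q(v)}\right)^+\le\log\frac1{p(u)}\le M .
\]
We claim that
\begin{equation}\label{eq:active}
  \Delta_u\le E[\Lambda_u(\bv_u);\bv_u\ne\bv_a]+\tau_u\left(2+\log\Bigl(1+\frac{2Ms}{\tau_u}\Bigr)\right).
\end{equation}
By~\eqref{eq:kkt}, $\Delta_u\le D(W_u\|Q)-D(W_a\|Q)$. Fix $v$ and write $x=W_u(v)$ and $x'=W_a(v)$.

If $x>x'$, the contribution of $v$ to this difference is
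\[
  (x-x')\log\frac x{Q(v)}+x'\log\frac x{x'}\le(x-x')(\Lambda_u(v)+2).
\]
Moreover, $x-x'\le\Pr[\bv_u=v,\bv_a\ne v]$. These $v$ account for the expectation and the term $2\tau_u$ in~\eqref{eq:active}.

If $x<x'$, the contribution is at most
\[
  (x'-x)\log\frac{Q(v)}{x'}\le(x'-x)\log\left(1+\frac{(Q(v)-x')^+}{x'-x}\right).
\]
The differences $x'-x$ sum to at most $\tau_u$. Also $\sum_v(Q(v)-W_a(v))^+\le\max_{c\in\calJ_M}\tau_c\le2Ms$, by~\eqref{eq:elemL}, \eqref{eq:elemR} and Lemma~\ref{lem:survive}. Jensen's inequality and the monotonicity of $\tau\mapsto\tau\log(1+2Ms/\tau)$ now give~\eqref{eq:active}.

\emph{Step 3: The most likely rank is near $a$.} Let $b$ maximize $p$, so that $p(b)\ge1/M$ and $\Lambda_b\le h$. We show that $|b-a|=O(h)$.

If $b<a$, then $\tau_b\ge s$, and~\eqref{eq:active} gives $\Delta_b\le O(h)\mu_b$. By Lemma~\ref{lem:cost}, $a-b\le\mu_b/s=O(h)$.

Suppose that $b>a$. Neither $u_0$ nor $b$ is dominated by $a$. With concavity, this gives
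\[
  \delta_a\le\Delta_{u_0}\le(M+1)(M+5)s,\qquad-\delta_{a+1}\le\frac{\Delta_b}{b-a}\le(M+1)s'.
\]
Hence $\kappa_a=O(M^2)s$. If $s'\le s/2$, then~\eqref{eq:curv} forces $\ell-a=O(M^2)$, and~\eqref{eq:slope} yields
\[
  s\le g(a+1)\le(\ell-a+1)s'-\delta_{a+1}=O(M^2)s'.
\]
So $s=O(M^2)s'$ in either case. Now~\eqref{eq:active} and~\eqref{eq:elemR} give $\Delta_b\le O(h)s'$, and Lemma~\ref{lem:cost} gives $b-a=O(h)$.

Put
\[
  t=\min\{n-b,\lfloor\sqrt M\rfloor\}.
\]
By Lemma~\ref{lem:survive}, $\calJ$ has at most $t+O(h)$ elements above $a$. It remains to show that it has at most $2\sqrt M-t+O(h^2)$ elements below $a$.

\emph{Step 4: Outputs already produced by rank $b$.} After discarding $t+O(h)$ ranks, we need only consider $u\in\calJ$ with $u<b$ and $w\triangleq u+t+h<a$. Fix such a $u$. Write $\mu=\mu_u$ and $\bz=\bz_u$, and put
\[
  P=\Pr[\bz>t],\qquad A=E[\bz;\bz\le t],\qquad
  x_{v,k}=\Pr[\bv_u=v,\bz=k],\qquad x_v=\sum_{k\ge1}x_{v,k}.
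\]
Given $\bv_u=v$ and $\bz=k\le t$, Lemma~\ref{lem:process} shows that steps $u+1,\dots,b$ are all flat with probability at least
\[
  \prod_{j=u}^{b-1}q^{-k}\bigl(1-q^{-(n-j-k)}\bigr)\ge\tfrac14q^{-k(b-u)}.
\]
Here the exponents $n-j-k$ are distinct positive integers, because $k\le n-b$. Thus $W_b(v)\ge\frac14q^{-k(b-u)}x_{v,k}$. Also $W_b(v)\ge x_{v,0}$, $W_u(v)=x_{v,0}+x_v$ and $Q\ge W_b/M$. Whenever $1\le k\le t$ and $x_{v,k}>0$, we obtain
\[
  \Lambda_u(v)\le k(b-u)+\log(5M)+\log(x_v/x_{v,k}).
\]
We have $\sum_{k=1}^tx_{v,k}\log(x_v/x_{v,k})\le x_v\log(t+1)$ and $\sum_vx_v=\sigma_u\le2\mu$. The event $\bv_u\ne\bv_a$ implies $\bz\ge1$, and on $\{\bz>t\}$ we use $\Lambda_u\le M$. So~\eqref{eq:active} and Lemma~\ref{lem:cost} give
\begin{equation}\label{eq:noise}
  \mu^2/s\le MP+(b-u)A+O(h)\mu .
\end{equation}

\emph{Step 5: Counting.} Let
\[
  B=E[\bv_a-\bv_u;\bz>t],\qquad\varepsilon=E[\bz_w;\bz\le t].
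\]
Lemma~\ref{lem:process} gives $\varepsilon\le q^{-h}\sigma_u\le4s/M^3$, since $\sigma_u\le2\mu\le2(M+5)s$. As $\bz=(\bv_a-\bv_u)+\bz_a$ and $\bz_a\le\bz_w$, we have $A\le\mu-B+\varepsilon$. Also $b-u\le\mu/s+O(h)$. Substituting these bounds in~\eqref{eq:noise} gives $\mu B/s\le MP+O(h)\mu$. Since $B\le\mu$, it follows that
\begin{equation}\label{eq:Bupper}
  B/s\le\sqrt{MP/s}+O(h).
\end{equation}

Next we bound $B$ from below. Given $\bz>t$, step $u+i$ is flat with probability at most $q^{-(t+2-i)}$, for $1\le i\le t$. These probabilities sum to less than one. Also $E[\bv_a-\bv_w;\bz>t]\ge\mu_w-\varepsilon$. Hence
\begin{equation}\label{eq:Blower}
  B\ge(t-1)^+P+\mu_w-\varepsilon .
\end{equation}

A rise at step $a$ implies $\bz_w\ge1$, so $s\le P+\varepsilon$. Thus $P/s\ge1-4/M^3$, and consequently $(t-1)^+P/s\ge(t-2)\sqrt{P/s}$. Combining this with~\eqref{eq:Bupper} and~\eqref{eq:Blower},
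\[
  \mu_w/s\le\bigl(\sqrt M-t+O(h)\bigr)\sqrt{P/s}.
\]
Finally, $P\le\sigma_{u+t}=\sigma_{w-h}$. Apart from at most $2h$ values of $w$ below $u_0+2h$, Lemma~\ref{lem:telescope} applies with $y=\sqrt M-t+O(h)$. The number of elements of $\calJ$ below $a$ is therefore at most
\[
  t+2(\sqrt M-t)+O(h^2)=2\sqrt M-t+O(h^2),
\]
as required.
\end{IEEEproof}

\medskip

For Theorem~\ref{thm:general}, we build a channel in which $k+1$ input ranks are equally good and are easily told apart. It uses the following noise matrix, constructed in the Appendix. For a subspace $S\subseteq\FF_q^k$, write $\bZ|_S$ for the restriction of the linear map $\bZ$ to $S$. Let $F_j$ be the span of the first $j$ unit vectors.

\medskip
\begin{lem}\label{lem:noise}
Fix $q$, let $n$ be large, and put $k=\lfloor n/\log_2^2n\rfloor$. There are a random matrix $\bZ\in\FF_q^{(n-k)\times k}$ and a number $\beta<1$, with $1-\beta=O(1/\log_2n)$, such that
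\[
  \psi(S)\triangleq H(\bZ|_S)-\beta n\dim S
\]
is nonnegative and satisfies $\psi(F_j)=0$ and $\sum_{S:\,\dim S=j}q^{-\psi(S)}\le3$ for $0\le j\le k$.
\end{lem}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:general}]
The upper bound is immediate from $I(\bX;\bY)\le H(\bu)+I(\bX;\bY|\bu)$.

For the lower bound, take $\bZ$, $k$ and $\beta$ from Lemma~\ref{lem:noise}, and put $n_0=n-k$. Let $\be\in\{0,1\}$ be independent of $\bZ$, with $\Pr[\be=1]=\beta$, and set
\[
  \bG=\begin{bmatrix}I_{n_0}&\bZ\\0&\be I_k\end{bmatrix},\qquad
  \bX=\begin{bmatrix}\bX_0\\\bX_1\end{bmatrix},\qquad
  \bY=\begin{bmatrix}\bX_0+\bZ\bX_1\\\be\bX_1\end{bmatrix}.
\]
Let $\bS\subseteq\FF_q^k$ be the column space of $\bX_1$, and let $\bj=\dim\bS$. Since $H(\be)\le1$,
\begin{equation}\label{eq:cond}
  0\le H(\bY|\bX)-\beta nE[\bj]-E[\psi(\bS)]\le1 .
\end{equation}

First let $\bj$ be uniform on $\{0,\dots,k\}$, let $\bX_1$ be uniform among the matrices with column space $F_\bj$, and let $\bX_0$ be uniform and independent of $\bX_1$. At least $q^{nj}/4$ matrices have column space $F_j$. Hence
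\[
  H(\bY)\ge n_0n+\beta H(\bX_1)\ge n_0n+\beta\bigl(\log(k+1)+nE[\bj]-2\bigr).
\]
By~\eqref{eq:cond}, $C\ge n_0n+\beta\log(k+1)-3$.

Now let $\bX$ be any input of constant rank $u$, and put $i(S)=n_0+\dim S-u$. Then $i(\bS)\ge0$. If $\be=1$, then $\bY$ has rank $u$ and lower block $\bX_1$. Given $\bS=S$ of dimension $j$, this block has at most $q^{nj}$ values. Modulo its row space, the upper block is an $n_0\times(n-j)$ matrix of rank $u-j$. By~\eqref{eq:count}, the upper block therefore has at most
\[
  4q^{n_0n-i(S)(n-u)}\le4q^{n_0n-i(S)^2}
\]
values, since $n-u=i(S)+k-j$. If $\be=0$, then $\bY$ has at most $q^{n_0n}$ values. Consequently,
\[
  H(\bY)\le1+n_0n+\beta\bigl(H(\bS)+nE[\bj]+2-E[i(\bS)^2]\bigr).
\]
Using~\eqref{eq:cond}, $\psi\ge0$, \eqref{eq:gibbs} and Lemma~\ref{lem:noise},
\[
  I(\bX;\bY)\le n_0n+3+\beta\bigl(H(\bS)-E[i(\bS)^2+\psi(\bS)]\bigr)
  \le n_0n+3+\log\Bigl(3\sum_{i\ge0}q^{-i^2}\Bigr)\le n_0n+6 .
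\]
Thus $C-C_{\rm cr}\ge\beta\log(k+1)-9=\log n-2\log\log_2n-O(1)$.
\end{IEEEproof}

\section{Conclusions}\label{sec:conclusion}

For u.g.r.\ transfer matrices, the number of input ranks that matter is governed by the desired accuracy and not by the size of the channel. One rank loses less than $\log_q\Theta_q$, and the best $k$ ranks lose $q^{-(1/4+o(1))k^2}$ in the worst case. The channel with a uniform invertible transfer matrix shows that both statements are sharp. Randomization at the transmitter is enough for the one-rank bound, while arbitrary transfer matrices admit no dimension-free bound of this kind.

We have not determined the exact worst-case loss for a fixed $k\ge2$. It is natural to ask whether invertible transfer matrices are extremal for every $k$, which would remove the $O(\log_2^2M)$ term from the second part of Theorem~\ref{thm:few}. We also do not know whether that theorem extends to right-invariant transfer matrices.

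\appendix[Construction of the Noise Matrix]

\begin{IEEEproof}[Proof of Lemma~\ref{lem:noise}]
Put
\[
  \eta=1-\frac1{\log_2n},\qquad\nu=\lceil2\log_2n\rceil+1,\qquad\rho=n-k-\nu k,\qquad\beta=\frac{\rho\eta+\nu}n .
\]
Then $\beta<1$ and $1-\beta=O(1/\log_2n)$. Consider a symbol that is uniform on $\FF_q$ with probability $\pi$, and zero otherwise. Choose $\pi$ so that its entropy is $\eta$. For large $n$ we have $\pi\ge1/2$, and hence
\begin{equation}\label{eq:param}
  \rho\pi(1-\eta)\ge3k,\qquad q^\nu\ge2k^2 .
\end{equation}

Let $\bw$ be a row of $k$ independent such symbols. Define linear forms $\phi_i(x)=x_i+x_{i+1}$ for $i<k$, and $\phi_k(x)=x_k$. The rows of $\bZ$ are independent. The first $\rho$ are copies of $\bw$. For each $i$, there are $\nu$ further rows, each a uniform scalar multiple of $\phi_i$. If $\dim S=j$, then
\begin{equation}\label{eq:psi}
  \psi(S)=\rho\,\bigl[H(\bw|_S)-\eta j\bigr]+\nu\,\bigl[\,|\{i:\phi_i|_S\ne0\}|-j\bigr].
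\end{equation}
The second bracket is nonnegative, because the $\phi_i$ form a basis of the dual space.

To bound the first bracket, take the reduced echelon basis of $S$, with pivot set $P$. Then $\bw|_S$ is described by $\bw_P+\bw_{P^c}A$ for some $(k-j)\times j$ matrix $A$. Let $t=\rank A$. The first bracket equals $I(\bw_{P^c};\bw_P+\bw_{P^c}A)$. Choose an invertible $t\times t$ submatrix $A'$ of $A$. Keep only the $t$ corresponding outputs, and condition on the other entries of $\bw_{P^c}$. This shows that the bracket is at least
\[
  H(\bw''+\bw'A')-t\eta,
\]
where $\bw'$ and $\bw''$ are independent rows of $t$ independent symbols.

Now reveal which entries of $\bw''$ were drawn uniformly. These contribute $\pi t$ on average. The remaining entries expose each coordinate of $\bw'A'$ independently with probability $1-\pi$. By the chain rule, as in Shearer's inequality, they contribute at least $(1-\pi)H(\bw'A')=(1-\pi)t\eta$. So the first bracket is at least $\pi(1-\eta)t$. By~\eqref{eq:param}, $\psi(S)\ge3kt\ge0$.

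For $t\ge1$, there are at most $2^k$ choices of $P$ and $q^{kt}$ choices of $A$. Such subspaces contribute at most $\sum_{t\ge1}q^{2kt-3kt}\le1$ to $\sum_Sq^{-\psi(S)}$.

If $t=0$, then $S$ is spanned by the unit vectors indexed by $P$, and the first bracket in~\eqref{eq:psi} is zero. The second bracket is the number $i$ of maximal runs of consecutive elements of $P$ that do not start at $1$. In particular, $\psi(F_j)=0$. Given $j$, the set $P$ is determined by the endpoints of those $i$ runs, so there are at most $k^{2i}$ choices. By~\eqref{eq:param}, these subspaces contribute at most $\sum_{i\ge0}(k^2q^{-\nu})^i\le2$.
\end{IEEEproof}

\end{document}
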